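\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The CLT for the stochastic heat equation]
{A short proof of the central limit theorem for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Nualart and Viitasaari proved that the normalized integral over
$[-R,R]$ of the solution to the stochastic heat equation with a Lipschitz
coefficient is within $C/\sqrt R$ of the normal law in total variation.
We give a short proof without Malliavin calculus. It uses Girsanov's theorem,
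Stein's lemma and one $L^2$ stability estimate. The functional limit theorem
is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\dot W$ be a space-time white noise on $\R_+\times\R$ and let
$\sigma:\R\to\R$ be Lipschitz with constant $L$. The subject of this note is
the equation
\begin{equation}\label{eq:she}
\frac{\partial u}{\partial t}=\frac12\Delta u+\sigma(u)\dot W,
\qquad u(0,\cdot)=1.
\end{equation}
With $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$, its mild solution is the
predictable field satisfying
\begin{equation}\label{eq:mild}
u(t,x)=1+\int_0^t\int_\R p_{t-s}(x-y)\sigma(u(s,y))\,W(ds,dy).
\end{equation}
For $R>0$, put
\[
G_R(t)=\int_{-R}^R u(t,x)\,dx-2R,\qquad
\sigma_R^2=\Var G_R(t),\qquad F_R(t)=\frac{G_R(t)}{\sigma_R}.
\]

Values of $u(t,\cdot)$ at distant points are nearly independent, as was
quantified by Conus, Joseph and Khoshnevisan \cite{CJK}. This suggests that
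$F_R(t)$ is nearly Gaussian. The following two theorems, both due to Huang,
Nualart and Viitasaari \cite{HNV}, confirm it. Throughout, $Z$ is a standard
normal variable and $d_{TV}$ is the total variation distance.

\begin{theorem}\label{thm:TV}
Fix $t>0$ and assume $\sigma_R>0$. There is a constant $C$, depending only on
$t$ and the coefficient $\sigma$, such that for all $R>0$,
\[
d_{TV}(F_R(t),Z)\le\frac{C}{\sqrt R}.
\]
\end{theorem}

\noindent{\it Remark.}
Let $\xi(s)=\E[\sigma(u(s,y))^2]$, which is the same for all $y$. By
\eqref{eq:GV} below, the assumption $\sigma_R>0$ means exactly that
$\int_0^t\xi(s)\,ds>0$. In particular it does not depend on $R$.

\begin{theorem}\label{thm:FCLT}
Let $T>0$ and let $B$ be a Brownian motion. As $R\to\infty$,
\[
\Big(\frac{G_R(t)}{\sqrt R}\Big)_{t\in[0,T]}\longrightarrow
\Big(\int_0^t\sqrt{2\xi(s)}\,dB_s\Big)_{t\in[0,T]}
\quad\text{in law in }C([0,T]).
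\]
\end{theorem}

The proof of Theorem \ref{thm:TV} in \cite{HNV} follows the Malliavin--Stein
method of Nourdin and Peccati \cite{NP}. It needs the Malliavin
differentiability of $u$ for Lipschitz $\sigma$, the equation for the
derivative, the pointwise bound $\|D_{s,y}u(t,x)\|_p\le Cp_{t-s}(x-y)$, the
Clark--Ocone formula, and estimates of multiple integrals of heat kernels. The
later total variation bounds that we know of, such as those in
\cite{HNVZ,CKNP,BS}, also rest on pointwise bounds for Malliavin derivatives.
Li and Milesis \cite{LM} recently avoided such bounds by localization. They
obtain the rate $R^{-1/2}$ for very general observables, but in the weaker
Kolmogorov distance.

The proof given here needs none of the ingredients just listed, and neither
$u$ nor $\sigma$ is ever differentiated. We write $G=G_R(t)$ as a stochastic
integral, with quadratic variation $V$, and perturb the noise twice.
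Resampling it on a half-line gives $\Var V=O(R)$. Shifting it in the direction
of the integrand gives
$\E[Gg(G)]=\E[Vg'(G)]+O(\sqrt R\,\|g'\|_\infty)$. Stein's lemma then finishes
the proof. Both perturbations are controlled by the same contraction estimate,
a weighted form of the one that proves uniqueness for \eqref{eq:mild}.

The ideas have the following sources. The direction of the shift and the
splitting into two error terms are counterparts of those in \cite{HNV}.
Deriving integration by parts from Girsanov's theorem is Bismut's idea
\cite{Bismut}; we need only an inequality, so difference quotients suffice.
Comparing a solution with its Girsanov shift is also the usual route to
transportation inequalities \cite{DGW,SZ}. The resampling is a variant of the
localization in \cite{CJK}, and a weighted estimate very close to ours is used
for localization in \cite[Lemma 4.1]{LM}. For Theorem \ref{thm:FCLT} we use
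the classical martingale method; see \cite{Deuschel} for lattice systems.

Section \ref{sec:prel} states the standard facts that we use. Theorems
\ref{thm:TV} and \ref{thm:FCLT} are proved in Sections \ref{sec:TV} and
\ref{sec:FCLT}, and the contraction estimate in the appendix.

\section{Preliminaries}\label{sec:prel}

We work on a filtered probability space satisfying the usual conditions. A
white noise is always adapted, with increments independent of the past, and
stochastic integrals are those of Walsh \cite{Walsh}. We write $\|\cdot\|_k$
for the norm of $L^k(P)$. Once $t$ is fixed, $C$ denotes a constant that
depends only on $t$ and $\sigma$ and may change from line to line. We
abbreviate
\[
\iint X\,dW=\int_0^t\!\int_\R X(s,y)\,W(ds,dy),\qquad
\iint X=\int_0^t\!\int_\R X(s,y)\,dy\,ds.
\]

About equation \eqref{eq:she} we assume only the basic existence theorem (see
\cite{Walsh,Dalang} and \cite[Chapter 4]{DS}). There is a unique predictable
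solution of \eqref{eq:mild} that is bounded in $L^2(P)$ on each strip
$[0,t]\times\R$. It is the limit of the Picard iterates, it has a continuous
version, and
\begin{equation}\label{eq:moments}
\sup_{s\le t,\ y\in\R}\|u(s,y)\|_k<\infty\qquad\text{for all }k\ge2.
\end{equation}
By this construction, $u$ is measurable with respect to the noise that drives
it, and its law is the same for every white noise on every filtered space.
Thus independent noises give independent copies of $u$, and the law of $u$ is
invariant under spatial translations.

Since $\int_\R p_r(z)^2e^{|z|}dz\le 2(2\pi r)^{-1/2}e^{r/2}$, we have
\begin{equation}\label{eq:kernel}
\int_0^t\int_\R p_r(z)^2e^{|z|}\,dz\,dr<\infty.
\end{equation}

\subsection{Girsanov's theorem}\label{sec:girsanov}

Let $v$ be a predictable field such that $A:=\iint v^2\le b$ almost surely,
for some constant $b$. For $\ep\in\R$ set
\[
M=\iint v\,dW,\qquad \cE_\ep=\exp\big(-\ep M-\tfrac12\ep^2A\big).
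\]
Girsanov's theorem \cite[Theorem 10.14]{DZ} says that $\E\,\cE_\ep=1$ and that
\[
W^\ep(ds,dy)=W(ds,dy)+\ep v(s,y)\,ds\,dy
\]
is a white noise on $[0,t]\times\R$ under the equivalent probability
$dQ_\ep=\cE_\ep\,dP$. For predictable $X$ with $\iint X^2<\infty$ almost
surely,
\begin{equation}\label{eq:shift}
\iint X\,dW^\ep=\iint X\,dW+\ep\iint Xv.
\end{equation}
This is clear for elementary $X$, and extends by taking limits in probability.

We record two consequences, for $\ep^2b\le1$. If $k=-1$ or $k=2$, then
$\cE_\ep^k=\cE_{k\ep}e^{\ep^2A}$, so that $\E\,\cE_\ep^k\le e^{\ep^2b}$. The
case $k=-1$ and the Cauchy--Schwarz inequality give, for every random variable
$X$,
\begin{equation}\label{eq:transfer}
\E X^4\le\big(e\,\E_{Q_\ep}X^8\big)^{1/2}.
\end{equation}
The case $k=2$ gives $\E(1-\cE_\ep)^2\le e^{\ep^2b}-1\le2\ep^2b$. So
$(1-\cE_\ep)/\ep$ is bounded in $L^2(P)$. It tends to $M$ almost surely, and
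therefore
\begin{equation}\label{eq:score}
(1-\cE_\ep)/\ep\longrightarrow M\quad\text{in }L^1(P)\text{ as }\ep\to0.
\end{equation}

\subsection{Stein's method}

Recall that $d_{TV}(F,Z)$ is the supremum of $|P(F\in\Gamma)-P(Z\in\Gamma)|$
over Borel sets $\Gamma$. We include the usual proof of Stein's lemma (see
\cite[Chapter 3]{NP}).

\begin{lemma}\label{lem:stein}
If $F$ is integrable, then
\[
d_{TV}(F,Z)\le\sup_f\big|\E[Ff(F)-f'(F)]\big|,
\]
where $f$ ranges over the bounded $C^1$ functions with $\|f'\|_\infty\le2$.
\end{lemma}

\begin{proof}
By regularity of Borel measures, it suffices to bound $|\E h(F)-\E h(Z)|$ for
continuous $h:\R\to[0,1]$. The function
\[
f(x)=e^{x^2/2}\int_{-\infty}^x\big(h(y)-\E h(Z)\big)e^{-y^2/2}\,dy
\]
solves $f'(x)-xf(x)=h(x)-\E h(Z)$. The integral over the whole line vanishes,
so $|f(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}dy
\le\min(\sqrt{\pi/2},1/|x|)$. Hence $f$ is bounded and $|f'|\le2$.
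\end{proof}

\section{Proof of Theorem \ref{thm:TV}}\label{sec:TV}

The first perturbation shows that averages of $\sigma(u)^2$ concentrate. This
fact serves for both theorems.

\begin{proposition}\label{pro:cov}
For $s\le t$ and $x,x'\in\R$,
\begin{equation}\label{eq:cov}
\big|\Cov\big(\sigma(u(s,x))^2,\sigma(u(s,x'))^2\big)\big|\le Ce^{-|x-x'|/4}.
\end{equation}
Consequently, for every deterministic $h\in(L^1\cap L^2)([0,t]\times\R)$,
\begin{equation}\label{eq:var}
\Var\Big(\iint h\,\sigma(u)^2\Big)\le C\iint h^2.
\end{equation}
\end{proposition}

\begin{proof}
Assume $x\le x'$ and let $a=(x+x')/2$. On a product space, take an independent
copy $W'$ of $W$. Let $W^-$ agree with $W$ to the left of $a$ and with $W'$ to
the right. Let $W^+$ agree with $W'$ to the left and with $W$ to the right.
These are independent white noises, so the corresponding solutions $u^-$ and
$u^+$ are independent of each other, and each has the law of $u$.

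The field $u^-$ satisfies \eqref{eq:mild} with the additional term
\[
\rho(r,y)=\int_0^r\int_a^\infty p_{r-q}(y-z)\sigma(u^-(q,z))\,(W'-W)(dq,dz).
\]
For $z\ge a$ we have $e^{-|y-x|}\le e^{-(a-x)}e^{|y-z|}$. The It\^o isometry,
\eqref{eq:moments} and \eqref{eq:kernel} therefore give
$e^{-|y-x|}\|\rho(r,y)\|_2^2\le Ce^{-(a-x)}$. By Lemma \ref{lem:stab}, and by
the symmetric argument for $u^+$,
\[
\|u^-(s,x)-u(s,x)\|_2+\|u^+(s,x')-u(s,x')\|_2\le Ce^{-|x-x'|/4}.
\]
Let $X,Y,\tilde X,\tilde Y$ be the values of $\sigma$ at $u(s,x)$, $u(s,x')$,
$u^-(s,x)$, $u^+(s,x')$, respectively. Then
\begin{align*}
\Cov(X^2,Y^2)&=\E[X^2Y^2-\tilde X^2\tilde Y^2]\\
&=\E[(X-\tilde X)(X+\tilde X)Y^2]+\E[(Y-\tilde Y)(Y+\tilde Y)\tilde X^2],
\end{align*}
and \eqref{eq:cov} follows from the Cauchy--Schwarz inequality and
\eqref{eq:moments} with $k=6$.

By the Cauchy--Schwarz inequality in time and \eqref{eq:cov}, the variance in
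\eqref{eq:var} is at most
\[
Ct\int_0^t\int_{\R^2}|h(s,x)h(s,x')|\,e^{-|x-x'|/4}\,dx\,dx'\,ds.
\]
It remains to use $2|h(s,x)h(s,x')|\le h(s,x)^2+h(s,x')^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Since $d_{TV}\le1$, we may assume $R\ge1$. For $s<t$ let
$\varphi(s,y)=\int_{-R}^Rp_{t-s}(x-y)\,dx$. Then
\begin{equation}\label{eq:phi}
0\le\varphi\le1,\qquad \iint\varphi=2Rt.
\end{equation}
Write $G=G_R(t)$, $F=F_R(t)$ and $V=\iint\varphi^2\sigma(u)^2$. By
\eqref{eq:mild}, the stochastic Fubini theorem and the It\^o isometry,
\begin{equation}\label{eq:GV}
G=\iint\varphi\,\sigma(u)\,dW,\qquad \sigma_R^2=\E V=\iint\varphi^2\xi.
\end{equation}
If $|y|\le R$, then $[-R,R]$ contains $[y,y+1]$ or $[y-1,y]$, so
$\varphi(s,y)\ge\int_0^1p_t(x)\,dx$. Since $\int_0^t\xi(s)\,ds>0$, this gives
the first of the bounds
\begin{equation}\label{eq:sizes}
\sigma_R^2\ge R/C,\qquad \E|V-\sigma_R^2|\le C\sqrt R.
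\end{equation}
The second follows from \eqref{eq:phi} and \eqref{eq:var} with $h=\varphi^2$.

We claim that, for every $C^1$ function $g$ with $g$ and $g'$ bounded,
\begin{equation}\label{eq:ibp}
\big|\E[Gg(G)-Vg'(G)]\big|\le C\sqrt R\,\|g'\|_\infty.
\end{equation}
The theorem follows from this claim. Indeed, take $f$ as in Lemma
\ref{lem:stein} and put $g(x)=\sigma_Rf(x/\sigma_R)$. Then
\[
\sigma_R^2\,\E[Ff(F)-f'(F)]=\E[Gg(G)-Vg'(G)]+\E[(V-\sigma_R^2)g'(G)],
\]
so $|\E[Ff(F)-f'(F)]|\le C/\sqrt R$ by \eqref{eq:sizes} and \eqref{eq:ibp}.
We prove \eqref{eq:ibp} in two steps.

\medskip\noindent{\it Step 1: Shifting the noise.}
Fix $n\ge1$ and apply Section \ref{sec:girsanov} to the truncated integrand
\[
v=\varphi\cdot\max\big(-n,\min(\sigma(u),n)\big),
\]
with $b=2Rtn^2$ and $0<\ep\le b^{-1/2}$. As before, the constants $C$ do not
depend on $R$, $n$ or $\ep$. Let $u^\ep$ be the solution of \eqref{eq:she}
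driven by $W^\ep$ under $Q_\ep$. Its law under $Q_\ep$ is the law of $u$ under
$P$. Hence \eqref{eq:transfer} and \eqref{eq:moments} give
$\|\sigma(u^\ep(s,y))\|_4+\|u^\ep(s,y)\|_4\le C$ on $[0,t]\times\R$, where the
norms are taken under $P$.

By \eqref{eq:shift}, the field $u^\ep$ satisfies \eqref{eq:mild} with the
additional term
\[
\rho(s,y)=\ep\int_0^s\int_\R p_{s-r}(y-z)\sigma(u^\ep(r,z))v(r,z)\,dz\,dr.
\]
Since $|v|\le|\sigma(u)|$ and $p_{s-r}$ has integral one, the Minkowski and
Cauchy--Schwarz inequalities give $\|\rho(s,y)\|_2\le C\ep$. By Lemma
\ref{lem:stab},
\begin{equation}\label{eq:close}
\sup_{s\le t,\ y\in\R}\|u^\ep(s,y)-u(s,y)\|_2\le C\ep.
\end{equation}

Let $G^\ep=\int_{-R}^Ru^\ep(t,x)\,dx-2R$. As in \eqref{eq:GV}, we have
$G^\ep=\iint\varphi\,\sigma(u^\ep)\,dW^\ep$. So \eqref{eq:shift} yields
\[
\frac{G^\ep-G}{\ep}
=\iint\varphi\,\frac{\sigma(u^\ep)-\sigma(u)}{\ep}\,dW
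+\iint\varphi\,\sigma(u^\ep)v=:I_\ep+J_\ep.
\]
Put $J=\iint\varphi\,\sigma(u)v$. From \eqref{eq:close} and \eqref{eq:phi},
using the It\^o isometry for $I_\ep$ and $|v|\le n$ for $J_\ep$, we get
\begin{equation}\label{eq:IJ}
\|I_\ep\|_2\le C\sqrt R,\qquad \|J_\ep-J\|_2\le CnR\ep.
\end{equation}
In particular, $G^\ep\to G$ in $L^2(P)$ as $\ep\to0$.

\medskip\noindent{\it Step 2: Passing to the limit.}
The equality of laws in Step 1 gives $\E[\cE_\ep g(G^\ep)]=\E g(G)$. Subtract
both sides from $\E g(G^\ep)$ and divide by $\ep$:
\[
\E\Big[\frac{1-\cE_\ep}{\ep}\,g(G^\ep)\Big]
=\E\Big[\frac{g(G^\ep)-g(G)}{\ep}\Big]
=\E[\Theta_\ep I_\ep]+\E[\Theta_\ep J_\ep],
\]
where $\Theta_\ep=\int_0^1g'(G+\theta(G^\ep-G))\,d\theta$. Let $\ep\to0$ with
$n$ and $R$ fixed. Then $g(G^\ep)\to g(G)$ and $\Theta_\ep\to g'(G)$,
boundedly and in probability. By \eqref{eq:score}, the left side tends to
$\E[Mg(G)]$. By \eqref{eq:IJ}, $\E[\Theta_\ep J_\ep]\to\E[Jg'(G)]$, while
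$|\E[\Theta_\ep I_\ep]|\le C\sqrt R\,\|g'\|_\infty$. Hence
\[
\big|\E[Mg(G)-Jg'(G)]\big|\le C\sqrt R\,\|g'\|_\infty.
\]
Finally let $n\to\infty$. By dominated convergence, $v\to\varphi\,\sigma(u)$
in $L^2(\Omega\times[0,t]\times\R)$. Thus $M\to G$ in $L^2(P)$ and $J\to V$ in
$L^1(P)$, which proves \eqref{eq:ibp}.
\end{proof}

\section{Proof of Theorem \ref{thm:FCLT}}\label{sec:FCLT}

We first show that $G_R$ is a martingale up to a boundary term, so that no
separate tightness estimate is needed. Fix a smooth $\chi:\R\to[0,1]$ equal to
$1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $\psi_R(x)=\chi(|x|-R)$
and
\[
N_R(t)=\int_0^t\int_\R\psi_R(y)\sigma(u(s,y))\,W(ds,dy).
\]

\begin{proposition}\label{pro:mart}
As $R\to\infty$, $R^{-1/2}\sup_{t\le T}|G_R(t)-N_R(t)|\to0$ in probability.
\end{proposition}

\begin{proof}
Let $w=u-1$. By \eqref{eq:mild}, the stochastic Fubini theorem and the
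identity $\psi_R=p_{t-r}*\psi_R-\frac12\int_r^tp_{s-r}*\psi_R''\,ds$,
\[
N_R(t)=\int_\R\psi_R(x)w(t,x)\,dx
-\frac12\int_0^t\int_\R\psi_R''(x)w(s,x)\,dx\,ds.
\]
By continuity, this holds almost surely for all $t$ at once. Both
$\psi_R-\mathbf 1_{[-R,R]}$ and $\psi_R''$ vanish unless $R\le|x|\le R+1$.
Therefore
\[
\sup_{t\le T}|G_R(t)-N_R(t)|\le(1+T\|\chi''\|_\infty)(S_R+S_{-R-1}),
\]
where $S_a$ is the maximum of $|w|$ on $[0,T]\times[a,a+1]$. The variable
$S_a$ is finite and its law does not depend on $a$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FCLT}]
We use the martingale central limit theorem
\cite[Chapter 7, Theorem 1.4]{EK} in the following form. Suppose that the
quadratic variations of a sequence of continuous martingales, starting at
zero, converge in probability at each time $t$ to $c(t)$, where $c$ is
deterministic and continuous. Then the martingales converge in law in
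$C([0,T])$ to $(B_{c(t)})_{t\le T}$.

The quadratic variation of $N_R/\sqrt R$ at time $t$ is
$R^{-1}\iint\psi_R^2\,\sigma(u)^2$. Its mean tends to
$c(t)=2\int_0^t\xi(s)\,ds$, and by \eqref{eq:var} its variance is at most
$C(R+1)/R^2$. So $N_R/\sqrt R$ converges in law to $(B_{c(t)})_{t\le T}$,
which has the same law as $(\int_0^t\sqrt{2\xi(s)}\,dB_s)_{t\le T}$. By
Proposition \ref{pro:mart}, $G_R/\sqrt R$ has the same limit.
\end{proof}

\section{Appendix}

This is the stability estimate used twice in Section \ref{sec:TV}.

\begin{lemma}\label{lem:stab}
Let $U$ be a predictable field on $[0,t]\times\R$, bounded in $L^2(P)$, such
that
\[
U(s,y)=1+\int_0^s\int_\R p_{s-r}(y-z)\sigma(U(r,z))\,W(dr,dz)+\rho(s,y).
\]
There is a constant $C$, depending only on $t$ and $L$, such that for all
$x\in\R$,
\[
\sup_{s\le t}\|U(s,x)-u(s,x)\|_2^2
\le C\sup_{s\le t,\ y\in\R}e^{-|y-x|}\|\rho(s,y)\|_2^2.
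\]
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and dominated convergence, there is $\beta>0$, depending
only on $t$ and $L$, such that
\[
2L^2\int_0^t\int_\R e^{-\beta r}p_r(z)^2e^{|z|}\,dz\,dr\le\frac12.
\]
Let $H(s,y)=\|U(s,y)-u(s,y)\|_2^2$ and
$m=\sup_{s\le t,\,y\in\R}e^{-\beta s-|y-x|}H(s,y)$. Since $H$ is bounded, $m$
is finite. The It\^o isometry and $|z-x|\le|y-x|+|y-z|$ give
\begin{align*}
H(s,y)&\le2\|\rho(s,y)\|_2^2
+2L^2\int_0^s\int_\R p_{s-r}(y-z)^2H(r,z)\,dz\,dr\\
&\le2\|\rho(s,y)\|_2^2+\tfrac12\,m\,e^{\beta s+|y-x|}.
\end{align*}
Hence $m\le4\sup_{s,y}e^{-|y-x|}\|\rho(s,y)\|_2^2$. As
$H(s,x)\le e^{\beta t}m$, the lemma holds with $C=4e^{\beta t}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. M. Balan and W. D. Stephenson,
Gaussian fluctuations for the stochastic wave equation with drift,
arXiv:2609.21258.

\bibitem{Bismut} J.-M. Bismut,
Martingales, the Malliavin calculus and hypoellipticity under general
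H\"ormander's conditions,
\emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.

\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart and F. Pu,
Central limit theorems for spatial averages of the stochastic heat equation
via Malliavin--Stein's method, arXiv:2008.02408.

\bibitem{CJK} D. Conus, M. Joseph and D. Khoshnevisan,
On the chaotic character of the stochastic heat equation, before the onset of
intermittency, \emph{Ann. Probab.} 41 (2013), 2225--2260.

\bibitem{Dalang} R. C. Dalang,
Extending the martingale measure stochastic integral with applications to
spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} 4 (1999), no.~6.

\bibitem{DS} R. C. Dalang and M. Sanz-Sol\'e,
\emph{Stochastic Partial Differential Equations, Space-time White Noise and
Random Fields}, arXiv:2402.02119.

\bibitem{DZ} G. Da Prato and J. Zabczyk,
\emph{Stochastic Equations in Infinite Dimensions},
Cambridge University Press, 1992.

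\bibitem{Deuschel} J.-D. Deuschel,
Central limit theorem for an infinite lattice system of interacting diffusion
processes, \emph{Ann. Probab.} 16 (1988), 700--716.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu,
Transportation cost-information inequalities and applications to random
dynamical systems and diffusions, \emph{Ann. Probab.} 32 (2004), 2702--2732.

\bibitem{EK} S. N. Ethier and T. G. Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{HNV} J. Huang, D. Nualart and L. Viitasaari,
A central limit theorem for the stochastic heat equation,
\emph{Stochastic Process. Appl.} 130 (2020), 7170--7184; arXiv:1810.09492.

\bibitem{HNVZ} J. Huang, D. Nualart, L. Viitasaari and G. Zheng,
Gaussian fluctuations for the stochastic heat equation with colored noise,
arXiv:1903.02509.

\bibitem{LM} R. Li and D. Milesis,
Gaussian fluctuations of measurable observables of stochastic partial
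differential equations, arXiv:2612.17288.

\bibitem{NP} I. Nourdin and G. Peccati,
\emph{Normal Approximations with Malliavin Calculus: From Stein's Method to
Universality}, Cambridge University Press, 2012.

\bibitem{SZ} S. Shang and T. Zhang,
Quadratic transportation cost inequalities under uniform distance for
stochastic reaction diffusion equations driven by multiplicative space-time
white noise, arXiv:1904.13162.

\bibitem{Walsh} J. B. Walsh,
An introduction to stochastic partial differential equations,
\emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984},
Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
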